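\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand\arraystretch{1.3}

\def \CC {\mathbb{C}}
\def \QQ {\mathbb{Q}}
\def \PP {\mathbb{P}}
\def \Aff {\mathbb{A}}
\def \Sing {\mathrm{Sing}\,}
\def \ge {\geqslant}
\def \le {\leqslant}

\title{Nef partitions and unirational weighted complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that smooth unirational complete intersections of multidegree $(d_1,\ldots,d_c)$ exist in $\PP^N$
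as soon as $N\ge 2\sum d_j-3$, which is optimal up to a factor of two.
Using nef partitions we obtain a similar linear bound for smooth complete intersections of Cartier divisors
in weighted projective spaces. For arbitrary smooth weighted complete intersections we give a quadratic bound.
\end{abstract}

\maketitle

\section{Introduction}

In~\cite{Mo42} Morin showed that a general hypersurface of a given degree is unirational if its dimension is large enough.
The same is true for general complete intersections (see~\cite{Pr49} and~\cite{PS92}),
for general double covers of projective spaces~\cite{CMM02}, and for all smooth hypersurfaces~\cite{HMP98}.
The known bounds on the dimension are huge. For a hypersurface of degree $d$ in $\PP^N$ one requires
$N\ge 2^{d!}$ in the smooth case~\cite{BR21}, and $N$ doubly exponential in $d$ in the general case~\cite{Ch25}.
On the other hand, the only known obstruction to unirationality of a smooth weighted complete intersection
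is that it has to be Fano, and this is a linear condition on the degrees.
Some special smooth Fano varieties of small dimension are known to be unirational, for instance
certain quartic threefolds~\cite{Se60} and double Veronese cones~\cite{Ma26}.
The goal of this paper is to construct smooth unirational examples for all multidegrees, in dimensions comparable to the Fano bound.

We work over $\CC$, and use~\cite{Do82} and~\cite{IF00} as references on weighted projective spaces. Write
$$
\PP=\PP(1^n,a_1,\ldots,a_k),\qquad a_i\ge 2,
$$
so that $k$ is the number of non-trivial weights.
We say that complete intersections of multidegree $(d_1,\ldots,d_c)$, $c\ge 1$, in $\PP$ form a \emph{smooth Fano family}
if one of them is a smooth well formed Fano variety of positive dimension, and none of the degrees equals a weight of~$\PP$.
The latter assumption only excludes intersections with linear cones. The \emph{index} of the family is the positive integer
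$$
I=n+\sum_{i=1}^k a_i-\sum_{j=1}^c d_j.
$$
Our construction relies on a notion that comes from Mirror Symmetry.

\begin{definition}
A \emph{nef partition} is a distribution of the $n+k$ weights of $\PP$ into groups $S_0,S_1,\ldots,S_c$
such that the weights in $S_j$ add up to $d_j$ for $1\le j\le c$.
\end{definition}

Nef partitions were found by Przyjalkowski~\cite{Prz11} for complete intersections of Cartier divisors,
and by Przyjalkowski and Shramov~\cite{PSh19} in codimension~$2$. Their existence in general was conjectured
in~\cite{PSh19} and established recently.

\begin{theorem}[{\cite[Theorem~1.3]{PSh26}}]
\label{theorem:nef}
A smooth well formed Fano weighted complete intersection has a nef partition such that all weights in $S_0$ equal~$1$.
\end{theorem}

In the above papers a nef partition serves to write down a Landau--Ginzburg model.
We use it to produce rational curves instead. Our main result is as follows.

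\begin{theorem}
\label{theorem:main}
Consider a smooth Fano family such that every degree $d_j$ is divisible by every weight $a_i$. Suppose that
$$
I\ge d_1+\ldots+d_c+k-2.
$$
Then the family contains a smooth well formed variety that is defined over~$\QQ$ and unirational over~$\QQ$.
\end{theorem}

For $k=0$ this gives the following.

\begin{corollary}
\label{corollary:usual}
Let $d_1,\ldots,d_c\ge 2$ and $N\ge 2$. If $N\ge 2\sum d_j-3$, then there is a smooth complete intersection
of multidegree $(d_1,\ldots,d_c)$ in $\PP^N_{\QQ}$ that is unirational over~$\QQ$.
\end{corollary}

There are no such varieties for $N<\sum d_j$, so this bound is optimal up to a factor of two.
In codimension greater than one we are not aware of any earlier bound that is polynomial in the degrees.
At the cost of a factor of order~$c$ one can drop the divisibility assumption, and also prescribe a linear section. Put
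\begin{equation}\label{eq:M}
M_0=2c\sum_{j=1}^c(d_j-2)+3c-1.
\end{equation}

\begin{theorem}
\label{theorem:extension}
Let $Y\subset\PP$ be a smooth well formed weighted complete intersection of hypersurfaces of degrees $d_1,\ldots,d_c\ge 2$
defined over a field $K\subset\CC$. Then for every $M\ge M_0$ there is a smooth well formed weighted complete intersection
$$
X\subset\PP(1^{M+n},a_1,\ldots,a_k)
$$
of the same multidegree, defined and unirational over $K$, such that $Y$ is cut out on $X$ by the $M$ new coordinates.
\end{theorem}

\begin{corollary}
\label{corollary:general}
Every smooth Fano family of index $I\ge M_0+2$ contains a smooth well formed variety that is defined over~$\QQ$ and unirational over~$\QQ$.
\end{corollary}

The varieties we construct are special in their families, and we prove nothing about general members.
Our results also fall short of a complete answer to the following question, since they do not apply to families of small index.

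\begin{question}
\label{question:main}
Does every smooth Fano family contain a smooth unirational variety?
\end{question}

As in~\cite{Se60} and~\cite{Ch25}, points of a variety are obtained as residual intersections with curves
that have a high order of contact with it. Usually the contact conditions form a new system of non-linear equations, and iterating
this step is what makes the bounds so large. We choose the equations in such a way that all contact conditions are linear in a group of
variables that stay constant along the curve. It turns out that this leaves enough monomials for the variety to be smooth.

The paper is organized as follows.
In~\S\ref{section:NEF} we derive from a nef partition the combinatorial statement we need, and recall a criterion of smoothness.
In~\S\ref{section:straight} we give a sufficient condition for unirationality that can be checked at a single point.
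In~\S\ref{section:proof} we prove the results stated above and explain the role of the divisibility assumption.
In~\S\ref{section:series} we work out the bounds for the series that start with Fano fourfolds.

\section{Nef partitions and smoothness}
\label{section:NEF}

Fix a smooth Fano family. By Theorem~\ref{theorem:nef} one has $n\ge I\ge 1$, so that $d_j\ge 2$ for all~$j$. Put
\begin{equation}\label{eq:Dm}
D=\sum_{j=1}^c(d_j-1),\qquad m=D-\sum_{i=1}^k(a_i-1),
\end{equation}
and
$$
E=\big\{(j,e)\mid 1\le j\le c,\ 1\le e\le d_j-1\big\}\setminus\big\{(c,1)\big\}.
$$
The set $E$ has $D-1$ elements. It will label the contact conditions.

\begin{lemma}
\label{lemma:tiling}
One has $m\ge 1$, and $E$ is a disjoint union of $k$ segments
$$
\big\{(j_i,e_i+1),\ldots,(j_i,e_i+a_i-1)\big\},\qquad 1\le i\le k,
$$
and $m-1$ single elements $(j_i',e_i')$, $2\le i\le m$.
\end{lemma}
\begin{proof}
Take a nef partition provided by Theorem~\ref{theorem:nef}. Each of the weights $a_1,\ldots,a_k$ belongs to
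one of the groups $S_1,\ldots,S_c$. Let $\sigma_j$ be the sum of the numbers $a_i-1$ over the non-trivial weights in $S_j$.
We claim that $\sigma_j\le d_j-2$. This is clear if $S_j$ contains at least two non-trivial weights, or none of them.
If it contains exactly one such weight $a_i$, then $a_i\le d_j$ and $a_i\neq d_j$, which again gives the claim.

The set $E$ contains the $d_j-2$ consecutive elements $(j,2),\ldots,(j,d_j-1)$.
Hence the segments that correspond to the weights in $S_j$ can be placed there one after another.
The number of elements of $E$ that remain uncovered is $D-1-\sum(a_i-1)=m-1$.
\end{proof}

Recall that weighted homogeneous polynomials $f_1,\ldots,f_c$ define a \emph{quasi-smooth} complete intersection
if their Jacobian matrix has rank $c$ at each of their common zeros except the origin.
A complete intersection $X$ in a well formed space $\PP$ is smooth and well formed if and only if
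it is quasi-smooth and disjoint from $\Sing\PP$, see~\cite[\S2]{PSh20}. If $\dim X>0$, then $X$ is connected.
Note that all coordinates of weight $1$ vanish on $\Sing\PP$.

For a non-empty set $V$ of coordinates, let $T_V\subset\Aff^{n+k}$ be the torus that consists of the points whose non-zero coordinates
are exactly those in~$V$. The next lemma is a variant of the usual criterion of quasi-smoothness,
cf.~\cite[\S8]{IF00} and~\cite[Proposition~3.1]{PST17}.

\begin{lemma}
\label{lemma:Bertini}
For $1\le j\le c$ let $g_j$ be a weighted homogeneous polynomial of degree $d_j$ (possibly zero),
and let $L_j$ be a vector space spanned by monomials of degree~$d_j$.
Let $J$ be the set of those $j$ for which $L_j$ contains a monomial in the variables from $V$.
Suppose that $g_j$ vanishes on $T_V$ for all $j\notin J$, and that one of the following holds.
\begin{itemize}
\item[(i)] One has $|J|=c$.
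\item[(ii)] One has $|J|\ge |V|$.
\item[(iii)] There is a set $Q$ of coordinates disjoint from $V$ such that
$$
|Q|\ge |V|+c-2|J|-1,
$$
and for all $j\notin J$ and $z\in Q$ the space $L_j$ contains a product of $z$ with a monomial in the variables from~$V$.
\end{itemize}
Then for general $f_j\in g_j+L_j$ the Jacobian matrix of $f_1,\ldots,f_c$ has rank~$c$ at each of their common zeros in~$T_V$.
\end{lemma}
\begin{proof}
The evaluation map
$$
T_V\times\prod_{j\in J}(g_j+L_j)\to\Aff^{|J|}
$$
is a submersion. By generic smoothness, for general $f_j$, $j\in J$, the restrictions of these polynomials to $T_V$
have independent differentials along their common zero locus $Z\subset T_V$. The set $Z$ is invariant under $\CC^*$,
and $Z/\CC^*$ is either empty or of dimension $|V|-|J|-1$. This proves the assertion in cases~(i) and~(ii).

Suppose that (iii) holds, while (i) and (ii) do not. For $j\notin J$ the polynomial $f_j$ vanishes on $T_V$. Thus it is enough to show that the matrix
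$$
\big(\partial f_j/\partial z\big)_{j\notin J,\ z\in Q}
$$
has rank $c-|J|$ at all points of $Z$. For a fixed point of $Z$ this matrix is a surjective affine function of
the polynomials $f_j$, $j\notin J$. Therefore, its rank drops on a subset of codimension
$$
|Q|-(c-|J|)+1\ge |V|-|J|>\dim Z/\CC^*
$$
in the space of such polynomials. This subset depends only on the $\CC^*$-orbit of the point, so the union of these subsets is not dense.
\end{proof}

\section{Straightenings}
\label{section:straight}

In this section we prove the auxiliary result that will give unirationality in all our theorems.
Consider the affine space
$$
\mathcal{A}=\Aff^{p}\times\Aff^{r}\times\Aff^{q}
$$
with coordinates $(v,z,w)$, and a polynomial map $F\colon\mathcal{A}\to\Aff^{t}$.
Let $\Gamma$ be a finite-dimensional vector space of polynomial maps $\gamma\colon\Aff^t\to\Aff^p$ with $\gamma(0)=0$.
We denote the coordinates on the source of $\gamma$ by $s=(s_1,\ldots,s_t)$.

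\begin{definition}
\label{definition:straightening}
A \emph{straightening} of $F$ is a polynomial map
$$
b\colon\Aff^p\times\Gamma\times\Aff^r\to\Aff^{\ell}
$$
with the following properties:
\begin{itemize}
\item the components of $b(v,\gamma,z)$ have degree at most $1$ in $z$;
\item if $b(v,\gamma,z)=0$, then for every $w$ the components of $F(v+\gamma(s),z,w)$ have degree at most $1$ in $s$.
\end{itemize}
\end{definition}

\begin{example}
Let $t=1$, and let $\Gamma$ consist of linear maps. Take
$$
F=z_1G_1(v)+\ldots+z_rG_r(v)+g(z,w).
$$
Then the coefficients at $s^2,s^3,\ldots$ in $F(v+\gamma(s),z,w)$ form a straightening.
The point is that they do not involve the polynomial $g$, which may be arbitrary.
\end{example}

Denote by $\beta=\beta(v,\gamma,z,w)$ the Jacobian matrix of $F(v+\gamma(s),z,w)$ with respect to $s$ at $s=0$. It has size $t\times t$.

\begin{definition}
\label{definition:good}
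A point $(v,\gamma,z,w)$ is \emph{good} if at this point $b=0$ and $F=0$, the matrix $\beta$ is invertible,
and both matrices $\partial b/\partial z$ and $\partial b/\partial\gamma$ have rank~$\ell$.
\end{definition}

\begin{proposition}
\label{proposition:unirational}
Suppose that $F$, $\Gamma$, and $b$ are defined over a field $K\subset\CC$, and that the zero locus $Z\subset\mathcal{A}$ of $F$
is irreducible over~$\CC$. If there exists a good complex point, then $Z$ is unirational over~$K$.
\end{proposition}
\begin{proof}
The matrix $\partial b/\partial z$ depends only on $(v,\gamma)$. Let $U\subset\Aff^p\times\Gamma$ be the open subset where it has rank~$\ell$,
and put
$$
W=\big\{(v,\gamma,z,w)\mid (v,\gamma)\in U,\ b(v,\gamma,z)=0\big\}.
$$
Since $b=0$ is a system of linear equations on $z$ of maximal rank, $W$ is a Zariski locally trivial bundle of affine spaces over $U$.
Hence $W$ is irreducible and rational over~$K$. Let $W'\subset W$ be the open subset where $\beta$ is invertible. It contains the good point.

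On $W'$ we have
$$
F(v+\gamma(s),z,w)=F(v,z,w)+\beta s.
$$
Therefore, the formula
$$
\psi(v,\gamma,z,w)=\Big(v+\gamma\big(-\beta^{-1}F(v,z,w)\big),\,z,\,w\Big)
$$
defines a morphism $\psi\colon W'\to Z$ over~$K$. It remains to see that $\psi$ is dominant.

Let $\pi\colon W'\to\mathcal{A}$ be the map that forgets~$\gamma$. It is smooth at the good point, because
$\partial b/\partial\gamma$ has rank $\ell$ there. Thus the image of $\pi$ contains a neighborhood of a point of $Z$,
so that $\pi^{-1}(Z)$ dominates~$Z$. Since $\gamma(0)=0$, the morphisms $\psi$ and $\pi$ coincide on $\pi^{-1}(Z)$.
\end{proof}

\begin{lemma}
\label{lemma:open}
Let a map $F$ and its straightening $b$ depend regularly on a point of a variety~$\mathcal{S}$, the space $\Gamma$ being fixed.
Then the points of $\mathcal{S}$ for which a good point exists form a Zariski open subset.
\end{lemma}
\begin{proof}
Good points form an open subset $\mathcal{G}$ of the subscheme given by $b=F=0$ in $\mathcal{S}\times\mathcal{A}\times\Gamma$.
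At a good point the matrix $\partial F/\partial v$ has rank $t$, because $\beta=(\partial F/\partial v)\cdot\gamma'(0)$ is invertible.
The map $F$ does not depend on $\gamma$, and $\partial b/\partial\gamma$ has rank $\ell$. Hence the Jacobian matrix of
$(b,F)$ with respect to $(\gamma,v)$ has rank $\ell+t$. This means that the projection $\mathcal{G}\to\mathcal{S}$ is smooth,
and so its image is open.
\end{proof}

Lemma~\ref{lemma:open} allows us to look for a good point on a very singular member of a family.

\section{Proofs of the main results}
\label{section:proof}

In this section we prove Theorems~\ref{theorem:main} and~\ref{theorem:extension}, and comment on the difference between the two bounds.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Let $D$ and $m$ be as in~\eqref{eq:Dm}, and put $r=I-k$. Then $n=m+r+c$. By assumption $r\ge D+c-2$, and in particular
\begin{equation}\label{eq:r}
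r\ge D-1,\qquad r+1\ge m+c-1.
\end{equation}
Denote the coordinates of weight $1$ by
$$
x_1,\ldots,x_m,\qquad z_0,\ldots,z_r,\qquad u_1,\ldots,u_{c-1},
$$
and the coordinates of weights $a_1,\ldots,a_k$ by $y_1,\ldots,y_k$. Let $X\subset\PP$ be given by the polynomials
\begin{equation}\label{eq:f}
\begin{aligned}
f_j&=B_j(x,y,z)+C_j(z,u_1,\ldots,u_{j-1})+\alpha_ju_jz_0^{d_j-1},\qquad 1\le j<c,\\
f_c&=B_c(x,y,z)+C_c(z,u_1,\ldots,u_{c-1}).
\end{aligned}
\end{equation}
Here $\alpha_j\in\CC^*$, and $C_j$ is an arbitrary form of degree $d_j$ in the indicated variables.
The polynomial $B_j$ is an arbitrary linear combination of those monomials of weighted degree $d_j$ in $x$, $y$, and $z$ that
\begin{itemize}
\item have total degree at most $1$ in $z_1,\ldots,z_r$, and
\item are divisible by at least one of the variables $y_1,\ldots,y_k,z_0,\ldots,z_r$.
\end{itemize}
These data are parameterized by an open subset $\mathcal{S}$ of an affine space. Points with rational coordinates are dense in $\mathcal{S}$.

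First we show that $X$ is smooth and well formed for a general point of~$\mathcal{S}$.
Apply Lemma~\ref{lemma:Bertini} with $g_j=0$, taking for $L_j$ the span of all monomials allowed in $f_j$.
If $V$ contains some $z_l$, then condition~(i) holds, because $z_l^{d_j}\in L_j$ for all~$j$.
If $V$ contains some $y_i$, then it holds as well, because $y_i^{d_j/a_i}\in L_j$ for all~$j$.
Thus we may assume that $V$ consists of some of the variables $x_i$ and of $\tau\ge 0$ variables $u_l$.
If $\tau>0$, then $V$ contains a variable $u_l$ with $l\le c-\tau$, and $u_l^{d_j}\in L_j$ for all $j>l$. So in any case $|J|\ge\tau$.
If $V$ contains no $x_i$, this is condition~(ii). If $V$ contains some $x_i$, put $Q=\{z_0,\ldots,z_r\}$.
One has $z_lx_i^{d_j-1}\in L_j$ for all $j$ and $l$, and by~\eqref{eq:r}
$$
|V|+c-2|J|-1\le (m+\tau)+c-2\tau-1\le m+c-1\le |Q|.
$$
This is condition~(iii). We conclude that a general $X$ is quasi-smooth.

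The property $X\cap\Sing\PP=\varnothing$ is open, and depends only on the restrictions of $f_1,\ldots,f_c$ to the subspace with coordinates
$y_1,\ldots,y_k$. In~\eqref{eq:f} these restrictions are arbitrary. Since the family has a smooth well formed member,
this property holds for a general point of~$\mathcal{S}$. Hence a general $X$ is smooth, well formed, and irreducible.

Now we construct a straightening. Put $z_0=1$, and write $z=(z_1,\ldots,z_r)$ from now on. The equations $f_1=\ldots=f_{c-1}=0$ are equivalent to
$u_j=U_j$, $1\le j<c$, where the polynomials $U_j(x,y,z)$ are defined recursively by
$$
U_j=-\alpha_j^{-1}\big(B_j+C_j(z,U_1,\ldots,U_{j-1})\big).
$$
Therefore, the open subset $z_0\neq 0$ of $X$ is isomorphic to the zero locus of the polynomial
$$
F(x,y,z)=B_c+C_c(z,U_1,\ldots,U_{c-1}).
$$
In the notation of~\S\ref{section:straight} we have $t=1$, $q=0$, and $v=(x,y)$. Let $\Gamma$ be the space of maps $\gamma(s)$ whose
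$x_i$-components and $y_i$-components have the form
$$
\lambda_is\qquad\text{and}\qquad \eta_{i,1}s+\ldots+\eta_{i,a_i-1}s^{a_i-1},
$$
respectively. After the substitution $v\mapsto v+\gamma(s)$ the degree in $s$ of each coordinate does not exceed its weight,
and for the coordinates $y_i$ and $z_0,\ldots,z_r$ it is strictly smaller than the weight. By the second condition on the monomials of $B_j$ we get
$$
B_j(v+\gamma(s),z)=\sum_{e=0}^{d_j-1}b_{j,e}(v,\gamma,z)\,s^e.
$$
By the first condition, each $b_{j,e}$ has degree at most $1$ in~$z$. Put $b=(b_{j,e})_{(j,e)\in E}$.
If $b=0$, then after the above substitution $B_1,\ldots,B_{c-1}$ do not depend on~$s$. Thus the same is true for $U_1,\ldots,U_{c-1}$,
while $B_c$ has degree at most $1$ in~$s$. This means that $b$ is a straightening of $F$, with $\ell=D-1$.

Finally, we exhibit a point of $\mathcal{S}$ for which a good point exists. Decompose $E$ as in Lemma~\ref{lemma:tiling}.
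By~\eqref{eq:r} we can assign to the elements $(j,e)\in E$ pairwise different variables $z_{(j,e)}$ among $z_1,\ldots,z_r$.
Take $\alpha_j=1$, $C_j=0$, and
$$
B_j=\delta_{j,c}\,x_1+\sum_{i\colon j_i=j}y_ix_1^{e_i}+\sum_{i\colon j_i'=j}x_ix_1^{e_i'-1}+\sum_{e\colon (j,e)\in E}z_{(j,e)}x_1^{e},
$$
where $\delta_{j,c}$ is the Kronecker symbol.
The monomials in the first and the third sum have weighted degree at most $d_j$, since $e_i+a_i-1\le d_j-1$ and $e\le d_j-1$.
The remaining monomials have degree at most $d_j-1$. Hence after homogenization by $z_0$ all of them are allowed in~$B_j$.

Consider the point where $v=0$, $z=0$, $\lambda_1=1$, and all other coefficients of $\gamma$ vanish. There
$B_j(v+\gamma(s),z)=\delta_{j,c}\,s$, so that $b=0$, $F=0$, and $\beta=1$. The derivatives of $b$ at this point with respect to
$$
\eta_{i,\nu}\ \ (1\le \nu\le a_i-1),\qquad \lambda_i\ \ (2\le i\le m),\qquad z_{(j,e)}
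$$
are the standard basis vectors of $\CC^E$ labelled by
$$
(j_i,e_i+\nu),\qquad (j_i',e_i'),\qquad (j,e),
$$
respectively. By Lemma~\ref{lemma:tiling} the labels of the first two kinds exhaust $E$, and so do the labels of the third kind.
Thus $\partial b/\partial\gamma$ and $\partial b/\partial z$ have rank $\ell$, and the point is good.

By Lemma~\ref{lemma:open} a good point exists for all parameters in a non-empty open subset of~$\mathcal{S}$.
Choose a point of this subset with rational coordinates such that $X$ is smooth and well formed.
Then $X$ is unirational over $\QQ$ by Proposition~\ref{proposition:unirational}.
\end{proof}

In the above proof all equations but one are solved for a variable of weight~$1$ that enters them linearly.
Without the divisibility assumption this may contradict smoothness.

\begin{example}
Let $X\subset\PP(1^n,5,7)$ be a complete intersection of bidegree $(10,14)$, let $u$ be a coordinate of weight $1$,
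and let $y_1$, $y_2$ be the coordinates of weights $5$ and~$7$. Suppose that the equation of degree $10$ has degree at most $1$ in $u$.
Then each of its monomials has degree at least $2$ in the variables other than $u$ and $y_2$. Hence it is singular along the line with coordinates
$u$ and~$y_2$. This line meets the second hypersurface, so $X$ is not quasi-smooth.
The same argument applies to the equation of degree $14$ and the line with coordinates $u$ and~$y_1$.
\end{example}

For this reason, in the general case we use $c$ lines in $c$ separate groups of variables instead of one curve.

\begin{proof}[Proof of Theorem~\ref{theorem:extension}]
Let $w$ denote the coordinates on $\PP$, and let $Y$ be given by $g_1(w)=\ldots=g_c(w)=0$. Put
$$
\mu=1+\sum_{j=1}^c(d_j-2),\qquad r=M-c\mu-1.
$$
Since $M\ge M_0=2c\mu+c-1$, we have
\begin{equation}\label{eq:r2}
r+1\ge c\mu+c-1,\qquad r\ge c(\mu-1).
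\end{equation}
Denote the new coordinates by $z_0,\ldots,z_r$ and $x_{h,1},\ldots,x_{h,\mu}$, where $1\le h\le c$.
Let $X$ be given by
$$
f_j=g_j(w)+C_j(z)+\sum_{h=1}^cB_{j,h}(x_{h,1},\ldots,x_{h,\mu},z),\qquad 1\le j\le c.
$$
Here $C_j$ is an arbitrary form of degree $d_j$, and $B_{j,h}$ is an arbitrary linear combination of monomials of degree $d_j$
that have total degree at most $1$ in $z_1,\ldots,z_r$ and are divisible by at least one of $z_0,\ldots,z_r$.
Clearly, the new coordinates cut out $Y$ on~$X$. In particular, $X$ is disjoint from the singular locus of the ambient space.

Let us check that a general $X$ is quasi-smooth. At the points where some $z_l$ is non-zero this follows from Lemma~\ref{lemma:Bertini}(i).
If all $z_l$ vanish and $w\neq 0$, then $f_j=g_j(w)$ and $\partial f_j/\partial w=\partial g_j/\partial w$, and we use quasi-smoothness of~$Y$.
If all $z_l$ vanish and $w=0$, then $J=\varnothing$ and $|V|\le c\mu$. By~\eqref{eq:r2} we can apply Lemma~\ref{lemma:Bertini}(iii)
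with $Q=\{z_0,\ldots,z_r\}$. Thus a general $X$ is smooth, well formed, and irreducible.

Put $z_0=1$, $F=(f_1,\ldots,f_c)$, $t=c$, and $v=(x_{h,i})$. Let $\Gamma$ consist of the maps whose $x_{h,i}$-components have the form
$\lambda_{h,i}s_h$. Then $B_{j,h}(v+\gamma(s),z)$ is a polynomial of degree at most $d_j-1$ in the single variable~$s_h$.
Its coefficients at $s_h^e$, for all $h$, $j$, and $2\le e\le d_j-1$, form a straightening $b$ of $F$ with $\ell=c(\mu-1)$.

To find a good point, label the variables $x_{h,2},\ldots,x_{h,\mu}$ as $x_{h,(j,e)}$, where $2\le e\le d_j-1$.
Using~\eqref{eq:r2}, choose pairwise different variables $z_{(h,j,e)}$ among $z_1,\ldots,z_r$. Take $C_j=0$ and
$$
B_{j,h}=\delta_{j,h}\,x_{h,1}+\sum_{e=2}^{d_j-1}\Big(x_{h,(j,e)}x_{h,1}^{e-1}+z_{(h,j,e)}x_{h,1}^{e}\Big).
$$
Consider the point where $v$, $z_1,\ldots,z_r$, and $w$ vanish, $\lambda_{h,1}=1$ for all $h$, and all other $\lambda_{h,i}$ vanish.
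There $b=0$, $F=0$, and $\beta$ is the identity matrix. The derivatives of $b$ with respect to $\lambda_{h,(j,e)}$ and to $z_{(h,j,e)}$
both equal the standard basis vector labelled by $(h,j,e)$. So the point is good.
Since $K$-points are dense in the space of parameters, the assertion follows from Lemma~\ref{lemma:open} and Proposition~\ref{proposition:unirational}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:general}]
By~\cite[Theorem~1.2]{PST17}, on a smooth well formed Fano weighted complete intersection that is not an intersection with a linear cone
a general element of $|\mathcal{O}(1)|$ is smooth. Such an element is a complete intersection of the same multidegree
in the space with one unit weight less, and it avoids the singular locus of that space. Apply this $M_0$ times.
Since $n\ge I\ge M_0+2$, all the ambient spaces that occur are well formed, and all the sections are Fano.
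We obtain a smooth well formed complete intersection $Y\subset\PP(1^{n-M_0},a_1,\ldots,a_k)$.
These properties are open, so $Y$ can be chosen to be defined over~$\QQ$. Now apply Theorem~\ref{theorem:extension} with $M=M_0$.
\end{proof}

\section{Series that start with Fano fourfolds}
\label{section:series}

Adding a weight $1$ to a smooth Fano family gives a smooth Fano family again.
Indeed, it is enough to add general multiples of the powers of the new coordinate to the equations and use Lemma~\ref{lemma:Bertini}(i).
Hence each of the thirteen families of fourfolds of index~$1$ in~\cite[Table~1]{PSh19} starts an infinite series,
in which the dimension equals $I+3$.
In Table~\ref{table:series} we keep the numeration of~\cite{PSh19}. The last column shows the dimension starting from which our results
give a smooth unirational member. It comes from Corollary~\ref{corollary:general} for No.~$3$, $7$, and~$9$,
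and from Theorem~\ref{theorem:main} in all other cases.

\begin{table}[ht]
\begin{tabular}{||c|c|c|c||}
\hline
No. & Non-trivial weights & Degrees & Dimension\\
\hline\hline
1 & $2,2,3,3$ & $6,6$ & $17$\\\hline
2 & $2,5$ & $10$ & $13$\\\hline
3 & $2,2,3$ & $4,6$ & $34$\\\hline
4 & $4$ & $8$ & $10$\\\hline
5 & $2$ & $6$ & $8$\\\hline
6 & $2,2$ & $4,4$ & $11$\\\hline
7 & $3$ & $2,6$ & $26$\\\hline
8 & none & $5$ & $6$\\\hline
9 & $2$ & $3,4$ & $22$\\\hline
10 & none & $2,4$ & $7$\\\hline
11 & none & $3,3$ & $7$\\\hline
12 & none & $2,2,3$ & $8$\\\hline
13 & none & $2,2,2,2$ & $9$\\\hline
\end{tabular}
\medskip
\caption{Dimensions in which smooth unirational members exist.}
\label{table:series}
\end{table}

\begin{remark}
For very small degrees classical constructions may give better bounds. For instance, a smooth intersection of $c$ quadrics
that contains a linear subspace of dimension $c-1$ is rational. Our bounds are meant for large degrees.
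For example, Corollary~\ref{corollary:usual} gives a smooth unirational intersection of two hypersurfaces of degree $10$ in $\PP^{37}$,
while such intersections are Fano starting from~$\PP^{20}$.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{theorem:main} spends one coordinate on each of the $D-1$ contact conditions, and these coordinates are constant along the curves.
This is the source of the factor two in Corollary~\ref{corollary:usual}. To answer Question~\ref{question:main} in this way
one would have to solve the contact conditions for coordinates that do vary along the curves.
\end{remark}

\begin{question}
For which multidegrees is a very general variety given by equations~\eqref{eq:f} stably irrational?
\end{question}

\end{document}
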